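\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Non-uniqueness of solutions to a phase-field model\\[0.5ex] of 3D-grain boundary motion and to the\\[0.5ex] 1-harmonic flow in an open hemisphere}
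\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We study the three dimensional Kobayashi--Warren model without Dirichlet regularization, where the orientation is a $BV$ field of unit quaternions. We show that the model is ill-posed even when the orientation stays in a compact subset of an open hemisphere. On every bounded Lipschitz domain of dimension at least two, and for all admissible nonlinearities, we construct a piecewise constant datum with arbitrarily small misorientations that has a continuum of solutions. Each solution satisfies the energy identity, has finitely many grains at every positive time, and becomes a single crystal in finite time. The final orientations are pairwise different. The result includes the 1-harmonic flow into a hemisphere of $\Sp^{M-1}$, $M\ge4$.

\section{Introduction}

The planar model of Kobayashi, Warren and Carter \cite{KWC} describes a polycrystal by an orientation order $\eta\in[0,1]$ and an orientation angle. In its three dimensional versions \cite{KW,PBG} the angle becomes a rotation, which can be represented by a unit quaternion $\bu\in\Sp^3$. Moll, Shirakawa and Watanabe \cite{MSW} studied the $L^2$-gradient flow of
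\[
\frac12\int_\Omega|\nabla\eta|^2dx+\int_\Omega G(\eta)\,dx+\int_\Omega\alpha(\eta)|\nabla\bu|\,dx+\frac{\kappa^2}2\int_\Omega|\nabla\bu|^2dx
\]
among maps $\bu:\Omega\subset\R^N\to\Sp^{M-1}$. For $\kappa>0$ they constructed global solutions, and they showed that these solutions do not leave the caps
\[
\Sp^{M-1}_{+,r}:=\{\bp\in\Sp^{M-1}:\ \bp\cdot\be_1\ge r\},\qquad 0<r<1.
\]
This maximum principle was meant to prepare for the case $\kappa=0$, in which $\bu$ may jump across grain boundaries. That case is our subject. With $g=G'$, it formally reads as follows.

\paragraph{System (P):}
\[
\begin{cases}
\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)|D\bu|=0&\text{in }(0,\infty)\times\Omega,\\[0.5ex]
\partial_t\bu-\dv\Big(\alpha(\eta)\dfrac{D\bu}{|D\bu|}\Big)=\alpha(\eta)|D\bu|\,\bu&\text{in }(0,\infty)\times\Omega,
\end{cases}
\]
with homogeneous Neumann conditions and initial datum $[\eta_0,\bu_0]$.
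\medskip

For $\alpha\equiv1$ the second equation is the \emph{1-harmonic flow}. Giacomelli, Maz\'on and Moll \cite{GMM2} introduced a notion of $BV$ solution for it and proved existence in a hyperoctant. Uniqueness is known for Lipschitz solutions \cite{GLM1}, for a class of circle-valued solutions \cite{GMM1}, and for $BV$ curves in non-positively curved targets \cite{GLM2}. The last paper shows that the total variation is in general not geodesically semiconvex, and it leaves uniqueness in positive curvature open. For the regularized coupled system, uniqueness has been obtained in one dimension and for classical solutions \cite{MSW2}.

There are good reasons to expect uniqueness in a cap. Any two of its points are joined by a unique minimizing geodesic. For the harmonic map heat flow, the maximum principle of J\"ager and Kaul gives uniqueness of solutions with values in a cap (see \cite{JK} and \cite[Proposition 2.2]{Li}). The counterexamples for that flow in \cite{Cor,GGM,Li} all reach the equator.

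We prove that this expectation fails for (P), and in particular for the 1-harmonic flow, whenever $N\ge2$ and $M\ge4$. This covers the physical case $N=3$, $M=4$. One datum in a cap produces a continuum of solutions, all remaining in the cap, and even the orientation of the final single crystal is not determined. To our knowledge, no example of non-uniqueness in an open hemisphere was known for either problem.

Let us outline the mechanism. The datum consists of nested, shrinking copies of one finite configuration, called \emph{stages}. A stage has a core surrounded by thin shells, whose values run once around a curve very close to a great circle in the equator. This closed geodesic is unstable. Hence a tiny normal displacement of the core is amplified, and when the stage collapses it displaces the core of the next larger stage.

The normal plane is spanned by the vertical direction $\be_1$ and a horizontal direction $\be_2$. The two components are amplified by the same linear system. Since every stage brings in a fresh positive height, the ratio of the horizontal to the vertical component would decay from stage to stage. But the pull exerted through a jump has constant modulus, so to first order it does not react to displacements \emph{along} the jump. We place two satellite grains in each core, with jumps in the directions $\pm\be_2$. During the short time in which the shells are sensitive, the satellites drain the height of the core and leave its horizontal displacement intact. This restores the ratio, so information travels from arbitrarily small scales to the largest one.

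Several ingredients have precedents. The reduction of constrained total variation flows to ordinary differential equations for piecewise constant maps goes back to \cite{GK}, and calibration of facets by vector fields is used as in \cite{BCN}. For harmonic maps with data \emph{on} the equator, the freedom to choose the normal direction in which to leave it appears in \cite{Li}. That an instability at all small scales can cause non-uniqueness is a familiar principle, see \cite{JS}. The new point is the gain produced by the satellites, which allows us to stay away from the equator.

The paper is organized as follows. Section \ref{sec:pre} contains notation and some spherical geometry, and Section \ref{sec:main} states the Main Theorem. In Section \ref{sec:app} we study an approximating problem with finitely many stages and prove an instability estimate that is uniform in their number. In Section \ref{sec:proof} we couple this problem with the equation for $\eta$ and pass to the limit. The calibrating fields are built in the Appendix.

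\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $\be_1,\dots,\be_M$ for the canonical basis of $\R^M$, $B_R$ for the ball of radius $R$ about $0\in\R^N$, and $\cH$ for the $(N-1)$-dimensional Hausdorff measure. Matrices carry the Frobenius norm. Let $\bu\in BV(\Omega;\Sp^{M-1}_{+,r})$ have diffuse derivative $D^d\bu$, jump set $J_\bu$ and traces $\bu^\pm$ (see \cite{AFP}). We put
\[
|D\bu|_{\Sp}:=|D^d\bu|+\dist_{\Sp}(\bu^+,\bu^-)\,\cH\llcorner J_\bu .
\]
The \emph{geodesic representative} $\bu_g$ of \cite{GMM2} is the approximate limit of $\bu$ off $J_\bu$, and is $(\bu^++\bu^-)/|\bu^++\bu^-|$ on $J_\bu$. Functions in $H^1(\Omega)$ are identified with their precise representatives.

We use the following standard result on time-dependent subdifferentials (see \cite{Ken}).
\begin{description}
\item[(Fact)] Let $\varphi^t\ge0$, $t\in[0,T]$, be proper, l.s.c.\ and convex on a Hilbert space $H$, with a common domain $D$ on which $|\varphi^t-\varphi^{t'}|\le C|t-t'|(1+\varphi^{t'})$. If $f\in L^2(0,T;H)$ and $z_0\in D$, then $\dot z+\partial\varphi^t(z)\ni f$, $z(0)=z_0$, has a unique solution $z\in W^{1,2}(0,T;H)$, and $t\mapsto\varphi^t(z(t))$ is absolutely continuous.
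\end{description}

\subsection{Tensions}
Let $\bp,\bq\in\Sp^{M-1}$ and $d=\dist_\Sp(\bp,\bq)<\pi$. If $d>0$, the \emph{tensions} between $\bp$ and $\bq$ are the unit tangent vectors
\begin{equation}\label{T}
\bT=\frac{\bq-\cos d\;\bp}{\sin d},\qquad \bT'=\frac{\bp-\cos d\;\bq}{\sin d}.
\end{equation}
If $d=0$, they are any vectors $\bT=-\bT'$ that are orthogonal to $\bp$ and have length at most $1$. The function $\Lambda(\bv):=2\arcsin(|\bv|/2)$ is convex for $|\bv|<2$, and in both cases
\begin{equation}\label{Lam}
\bT=\xi+\tan\tfrac d2\;\bp,\qquad \bT'=-\xi+\tan\tfrac d2\;\bq,\qquad\text{for some }\xi\in\partial\Lambda(\bq-\bp).
\end{equation}

\begin{lem}\label{lem:T}
Let tildes refer to a second pair of points with its tensions.
\begin{description}
\item[(i)] $\bT+\bT'=\tan\frac d2\,(\bp+\bq)$ and $\bT\wedge\bp+\bT'\wedge\bq=0$.
\item[(ii)] $(\bT-\tilde\bT)\cdot(\bp-\tilde\bp)+(\bT'-\tilde\bT')\cdot(\bq-\tilde\bq)\le\frac12\big(\tan\frac d2+\tan\frac{\tilde d}2\big)\big(|\bp-\tilde\bp|^2+|\bq-\tilde\bq|^2\big)$.
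\item[(iii)] If $d,\tilde d\in(0,\pi/2]$, then $|\bT-\tilde\bT|\le C(|\bp-\tilde\bp|+|\bq-\tilde\bq|)/\min\{d,\tilde d\}$.
\item[(iv)] If $\bp,\bq$ are Lipschitz in time, then $\dot d=-\bT\cdot\dot\bp-\bT'\cdot\dot\bq$ almost everywhere.
\end{description}
\end{lem}
\begin{proof}
Items (i) and (iii) follow from the definition. For (ii), use \eqref{Lam}, the monotonicity of $\partial\Lambda$, and $\bp\cdot(\bp-\tilde\bp)=\frac12|\bp-\tilde\bp|^2$. Item (iv) is the first variation of the distance where $d>0$, and both of its sides vanish a.e.\ on $\{d=0\}$.
\end{proof}

\section{Main Theorem}\label{sec:main}

The structural hypotheses are those of \cite{MSW}, now with $\kappa=0$.
\begin{description}
\item[(A0)] $N\ge2$ and $M\ge4$.
\item[(A1)] $\Omega\subset\R^N$ is a bounded Lipschitz domain.
\item[(A2)] $g\in C^1(\R)$ is Lipschitz, $g(0)\le0\le g(1)$, and $g$ has a primitive $G\ge0$.
\item[(A3)] $\alpha\in C^2(\R)$ is convex and Lipschitz, with $\alpha(0)>0$ and $\alpha'(0)=0$.
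\item[(A4)] $\eta_0\in[0,1]$ is a constant. We put $a_0:=\alpha(\eta_0)$.
\end{description}
The free energy of $U=[\eta,\bu]$ is
\[
\cF(U):=\frac12\int_\Omega|\nabla\eta|^2dx+\int_\Omega G(\eta)\,dx+\int_\Omega\alpha(\eta)\,d|D\bu|_\Sp .
\]

\begin{defn}\label{def}
A pair $U=[\eta,\bu]$ with $0\le\eta\le1$ and $\bu\in\Sp^{M-1}_{+,r}$ a.e.\ is a solution to (P) if the following conditions hold. For every $T>0$, $U$ belongs to $W^{1,2}(0,T;L^2)$ and is bounded in $H^1\times BV$ on $[0,T]$. We have $U(0)=[\eta_0,\bu_0]$. There is a measurable field $\cB=(\cB_1,\dots,\cB_N)$, $\cB_l\in\R^M$, with $|\cB|\le1$ and $\cB_l\cdot\bu=0$, such that for a.e.\ $t>0$
\begin{align}
&\int_\Omega\big((\partial_t\eta+g(\eta))\varphi+\nabla\eta\cdot\nabla\varphi\big)dx+\int_\Omega\alpha'(\eta)\varphi\,d|D\bu|_\Sp=0,\label{S1}\\
&\int_\Omega\big(\partial_t\bu\cdot\psi+\alpha(\eta)\cB:\nabla\psi\big)dx=\int_\Omega\alpha(\eta)\,\bu_g\cdot\psi\,d|D\bu|,\label{S2}\\
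&\int_\Omega\Big(\langle\partial_t\bu\wedge\bu,\omega\rangle+\alpha(\eta)\sum_{l=1}^N\langle\cB_l\wedge\bu,\partial_l\omega\rangle\Big)dx=0,\label{S3}
\end{align}
for all $\varphi,\psi,\omega$ of class $C^1(\overline\Omega)$ with values in $\R$, $\R^M$ and $\Lambda_2(\R^M)$, respectively.
\end{defn}

The choice $\alpha\equiv1$ satisfies (A3). In that case \eqref{S2} and \eqref{S3} are the formulation of the 1-harmonic flow given in \cite{GMM2}.

\begin{mainthm}
Assume {\rm(A0)} and let $\vartheta_0>0$. There is $r=r(N,\vartheta_0)\in(0,1)$ with the following property. Under {\rm(A1)--(A4)}, there exist $\bu_0\in BV(\Omega;\Sp^{M-1}_{+,r})$, numbers $\sigma_0,T_*>0$, and solutions $U^\sigma=[\eta^\sigma,\bu^\sigma]$ to {\rm(P)}, $|\sigma|<\sigma_0$, all with the datum $U_0=[\eta_0,\bu_0]$, such that:
\begin{description}
\item[(I)] $\bu_0$ is locally constant off a family of disjoint spheres and their single accumulation point, and its jumps have geodesic size at most $\vartheta_0$.
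\item[(II)] For every $t>0$, $\bu^\sigma(t)$ takes finitely many values, all in $\Sp^{M-1}_{+,r}$. It jumps only across these spheres, and the size of each jump is non-increasing in $t$.
\item[(III)] $\displaystyle\cF(U^\sigma(t))+\int_0^t\|\partial_tU^\sigma\|_{L^2(\Omega)}^2=\cF(U_0)$ for every $t\ge0$.
\item[(IV)] On $[T_*,\infty)\times\Omega$, $\bu^\sigma$ is a constant vector and $\bu^\sigma\cdot\be_2=\sigma$.
\end{description}
Moreover, $T_*$ and $|D\bu_0|(\Omega)$ can be taken arbitrarily small.
\end{mainthm}

\begin{rem}
If $M=4$ and $\vartheta_0<\pi/2$, every jump follows the minimizing geodesic of $SO(3)=\Sp^3/\{\pm1\}$. For small $\vartheta_0$ the same holds in the quotient by any given finite point group. So the example is not caused by the lifting to quaternions. Furthermore, each $U^\sigma$ is a limit of evolutions with finitely many grains whose data converge to $\bu_0$ in the norm of $BV$. Hence neither this approximation property nor the energy identity selects a solution.
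\end{rem}

\begin{rem}
The number $r$ that we obtain is small. We do not decide uniqueness in a hyperoctant or in small caps, nor for $M=3$, $N=1$ or $\kappa>0$.
\end{rem}

\section{Approximating problem}\label{sec:app}

It is enough to treat $M=4$, since $\Sp^3\subset\Sp^{M-1}$. We assume $0\in\Omega$. Fix $n\ge4$ with $\vartheta:=2\pi/(n+1)\le\vartheta_0$. Let $b=b(N)$ be the small constant chosen in the Appendix, and put $\gamma:=b^2\le1/(8N)$. For a small $\delta>0$ we set
\begin{equation}\label{par}
\rho:=\delta^7,\qquad\lambda:=\delta^3\rho^N,\qquad h:=\delta\lambda,\qquad\varepsilon:=\delta^2\lambda,\qquad L:=|\log\delta|^{1/2}.
\end{equation}
In this section, the positive constants $c,C$, those implied by $O(\cdot)$, and the required smallness of $\delta$ depend only on $N$ and $n$. The Main Theorem will hold with $r=h$.

\paragraph{The grains.}
Take $r_1>0$ with $B_{r_1/\rho}\subset\Omega$, and a unit vector $e\in\R^N$. Put
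\[
r_k:=\rho^{k-1}r_1,\qquad t_k:=\frac{2\pi r_k}{a_0\delta}\qquad(k\ge1).
\]
\emph{Stage} $k$ consists of the spheres
\[
\Gamma_{k,j}:=\{|x|=(1+j\delta)r_k\}\quad(0\le j\le n),\qquad\Gamma_{k,\pm}:=\{|x\mp\tfrac b2r_ke|=\gamma r_k\},
\]
and of the following grains:
\begin{itemize}
\item the \emph{shells} $F_{k,j}$, $1\le j\le n$, between $\Gamma_{k,j-1}$ and $\Gamma_{k,j}$;
\item the \emph{satellites} $F_{k,\pm}$, which are the balls bounded by $\Gamma_{k,\pm}$;
\item the \emph{core} $F_{k,0}$, which lies inside $\Gamma_{k,0}$ and outside $\Gamma_{k,\pm}$ and $\Gamma_{k+1,n}$.
\end{itemize}
Stage $0$ is the single grain $F_{0,0}$, the part of $\Omega$ outside $\Gamma_{1,n}$. We identify the index $(k,n+1)$ with $(k-1,0)$. For general grains $F_i,F_j$ we write $i\sim j$ if they share a sphere $\Gamma_{ij}$, and we put $m_i:=|F_i|$.

\paragraph{The datum.}
Let $\bc(\theta):=\cos\theta\,\be_3+\sin\theta\,\be_4$. We define
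\begin{equation}\label{datum}
\bu_0:=\begin{cases}h\be_1+\sqrt{1-h^2}\;\bc(j\vartheta)&\text{on }F_{k,j},\ 0\le j\le n,\\[0.5ex]
h\be_1+\sqrt{1-h^2}\,\big(\cos(L\delta)\,\be_3\pm\sin(L\delta)\,\be_2\big)&\text{on }F_{k,\pm}.\end{cases}
\end{equation}
Since $(n+1)\vartheta=2\pi$, all jumps have size at most $\vartheta$. The total area of the spheres is at most $Cr_1^{N-1}$, so $\bu_0\in BV(\Omega;\Sp^3_{+,h})$.

\paragraph{Problem (P)$_{K,s}$.}
Let $K\ge1$ and $|s|\le2\lambda$. Remove the stages $k>K$, so that $F_{K,0}$ has no central hole. Let $\ell_{ij}=\ell_{ji}\in C([0,t_1])$ be given weights with
\begin{equation}\label{weights}
\big|\ell_{ij}(t)-a_0\cH(\Gamma_{ij})\big|\le\varepsilon a_0\cH(\Gamma_{ij}).
\end{equation}
We look for Lipschitz curves $\bp_i:[0,t_1]\to\Sp^3_{+,h}$ such that, for a.e.\ $t$,
\begin{equation}\label{ODE}
m_i\dot\bp_i=\sum_{j\sim i}\ell_{ij}\bT_{ij},\qquad\text{where $\bT_{ij},\bT_{ji}$ are tensions between $\bp_i$ and $\bp_j$.}
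\end{equation}
The initial values are those in \eqref{datum}, except that
\[
\bp_{K,0}(0)=h\be_1+s\be_2+\sqrt{1-h^2-s^2}\,\be_3 .
\]
We write $d_{ij}:=\dist_\Sp(\bp_i,\bp_j)$.

\begin{thm}\label{thm:app}
For sufficiently small $\delta$, the following items hold.
\begin{description}
\item[(I)] {\rm(P)}$_{K,s}$ has a unique solution. It depends continuously, in the uniform norm, on $s$ and on the weights.
\item[(II)] Each $d_{ij}$ is non-increasing. If $\Gamma_{ij}$ belongs to stage $k$, then $d_{ij}(t)=0$ for $t\ge t_k$.
\item[(III)] There is $\sigma_0>0$, independent of $K$ and of the weights, such that $\pm\bp_{0,0}(t_1)\cdot\be_2\ge\sigma_0$ when $s=\pm2\lambda$.
\end{description}
\end{thm}

\subsection{Proof of Theorem \ref{thm:app} (I) and (II)}

\begin{proof}[Proof of {\rm(I)}]
Replace the denominator in \eqref{T} by $(\nu^2+\sin^2d)^{1/2}$, with $\nu>0$. Then \eqref{ODE} becomes an ordinary differential equation on a product of spheres. At a grain where $\bp_i\cdot\be_1$ is minimal and non-negative, its derivative is non-negative. Hence all values stay in $\Sp^3_{+,h}$, and the $d_{ij}$ stay away from $\pi$.

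As $\nu\to0$ along a subsequence, the curves converge uniformly and the approximate tensions converge weakly-$*$. Where $\bp_i\ne\bp_j$, they converge pointwise to \eqref{T}. The relations
\[
\bT_{ij}\cdot\bp_i=0,\qquad|\bT_{ij}|\le1,\qquad|\bT_{ij}+\bT_{ji}|\le2\tan(d_{ij}/2)
\]
pass to the limit, so the limits are also tensions where $\bp_i=\bp_j$. Uniqueness and continuous dependence follow from Lemma \ref{lem:T} (ii) and Gronwall's lemma applied to $\sum_im_i|\bp_i-\tilde\bp_i|^2$.
\end{proof}

The \emph{units of stage $k$} are $r_k/a_0$ for time, $\cH(\Sp^{N-1})r_k^N$ for masses and $a_0\cH(\Sp^{N-1})r_k^{N-1}$ for weights. They leave \eqref{ODE} unchanged. When we use them, we omit the index $k$, and we denote by $\ell_j,d_j$ and $\ell_\pm,d_\pm$ the weight and the jump on $\Gamma_{k,j}$ and $\Gamma_{k,\pm}$. In these units $t_k=2\pi/\delta$, and
\begin{equation}\label{units}
\begin{gathered}
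\ell_j=(1+j\delta)^{N-1}+O(\varepsilon),\qquad\ell_\pm=\gamma^{N-1}+O(\varepsilon),\qquad m_\pm=\gamma^N/N,\\
m_j=\delta+O(\delta^2)\ \ (1\le j\le n),\qquad\tfrac1{2N}\le m_0\le\tfrac1N,\qquad m_{n+1}\ge c\rho^{-N}.
\end{gathered}
\end{equation}
Also, $m_{n+1}\le C\rho^{-N}$ if $k\ge2$. Consequently,
\begin{equation}\label{speed}
|\dot\bp_0|+|\dot\bp_\pm|+|\dot\bp_{n+1}|\le C,\qquad|\dot\bp_j|\le C/\delta\quad(1\le j\le n).
\end{equation}

\begin{proof}[Proof of {\rm(II)}]
By Lemma \ref{lem:T} (iv), a.e.\ on $\{d_{ij}>0\}$ we have
\[
\dot d_{ij}\le\frac1{m_i}\Big(\sum_{l\sim i,\,l\ne j}\ell_{il}-\ell_{ij}\Big)+\frac1{m_j}\Big(\sum_{l\sim j,\,l\ne i}\ell_{jl}-\ell_{ij}\Big).
\]
In the units of stage $k$, for $1\le j\le n$,
\[
\beta_j:=\frac{\ell_j-\ell_{j-1}}{m_j}=\frac{N-1}{1+(j-\frac12)\delta}+O(\delta^2).
\]
Therefore, as long as the jump in question is positive,
\begin{align*}
\dot d_j&\le\beta_{j+1}-\beta_j\le-\delta/2\quad(1\le j<n),&\dot d_n&\le-\beta_n+C\rho\le-1/2,\\
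\dot d_0&\le-N(1-3\gamma)+\beta_1\le-1/2,&\dot d_\pm&\le-(1-\varepsilon)N/\gamma+4N\le-2 .
\end{align*}
This proves (II).
\end{proof}

Initially $d_{ij}\le\pi/2$ and $d_\pm\le2L\delta$. So the proof also gives, in the units of stage $k$,
\begin{equation}\label{sat}
d_{ij}(t)\le\pi/2\ \text{ for all }t,\qquad d_\pm(t)=0\ \text{ for }t\ge L\delta .
\end{equation}

\subsection{Proof of Theorem \ref{thm:app} (III)}

We need a minimum principle, an estimate for the larger stages, and an induction step.

\begin{lem}\label{lem:min}
Let $I$ be a set of grains, $\bv\in\R^4$ and $\underline y:=\min_{i\in I}\bp_i\cdot\bv$. Suppose that $\beta(t)\ge0$ and
\[
\sum_{j\sim i,\ j\notin I}\ell_{ij}\bT_{ij}\cdot\bv\ge-m_i\beta\qquad\text{for all }i\in I .
\]
Then $\dot{\underline y}\ge-\beta$ a.e.\ on $\{\underline y\ge0\}$.
\end{lem}
\begin{proof}
Let $I_0\subset I$ be the set where the minimum is attained. At a.e.\ time, $\dot\bp_i\cdot\bv=\dot{\underline y}$ for all $i\in I_0$. Add the equations of these grains. A sphere between two of them contributes $2\ell_{ij}\tan(d_{ij}/2)\,\underline y\ge0$. A sphere between $i\in I_0$ and $j\in I\setminus I_0$ has $d_{ij}>0$ and contributes $\ell_{ij}(\bp_j\cdot\bv-\cos d_{ij}\,\underline y)/\sin d_{ij}\ge0$.
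\end{proof}

Let $\Pi$ be the orthogonal projection onto the span of $\be_1,\be_2$, and let $S:=\mathrm{Id}-2\Pi$. Let $i\mapsto i^*$ exchange the two satellites of each stage and fix all other grains. The family $(S\bp_{i^*})_i$ solves \eqref{ODE} with the weights of the satellites exchanged. We put
\[
\bW_i:=\bp_i-S\bp_{i^*},\qquad y_i:=\bp_i\cdot(\be_2-\be_1).
\]
If $i$ is not a satellite, then $\bW_i=2\Pi\bp_i$. Initially $\bW_i=2h\be_1$ for all $i\ne(K,0)$.

\begin{lem}\label{lem:outer}
Let $1\le k\le K$. Let $\mathbf f$ be the sum of the terms on the right of \eqref{ODE} for the grain $(k-1,0)$, except the term coming from $(k,n)$. On $[0,t_k]$ we have
\[
|\bW_{k-1,0}|\le C\rho^N/\delta,\qquad|\bW_i|\le C\delta\lambda\ \text{ for all other grains of the stages }0,\dots,k-1.
\]
Moreover, $\int_0^{t_k}|\Pi\mathbf f|\,dt\le C\delta\lambda\,m_{k-1,0}$.
\end{lem}
\begin{proof}
If $k=1$, then $\mathbf f=0$, and in the units of stage $1$ we have $|\dot\bp_{0,0}|\le C\rho^N$ and $t_1=2\pi/\delta$. This gives the claim.

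Let $k\ge2$ and use the units of stage $k-1$, so that $t_k=2\pi\rho/\delta$. By \eqref{speed}, during $[0,t_k]$ the values on the stages $0,\dots,k-1$ move by at most $C\rho/\delta^2=C\delta^5$. Hence the jumps between these grains stay above $\delta$ on the spheres bounding satellites, and above $\vartheta/2$ on the other spheres.

Let $\omega$ be the maximum of $|\bW_i|$ over these grains. By Lemma \ref{lem:T} (iii) and \eqref{units},
\[
|\dot\bW_i|\le C(\omega+\varepsilon)/\delta\quad\text{for }i\ne(k-1,0),\qquad|\Pi\mathbf f|\le C(\omega+\varepsilon)/\delta,
\]
and $|\dot\bW_{k-1,0}|\le C(\omega+\varepsilon)/\delta+C\rho^{N-1}$. Since $\omega(0)=2h$ and $t_k\le\delta$, Gronwall's lemma gives $\omega\le C\rho^N/\delta$. The remaining claims follow by integrating the displayed bounds, because $\rho^{N+1}/\delta^3=\delta\lambda=h$.
\end{proof}

\begin{lem}\label{lem:key}
Let $1\le k\le K$. Put $\underline t:=t_{k+1}$ if $k<K$, and $\underline t:=0$ if $k=K$. Assume that $y_{k,0}(\underline t)\ge\lambda$. If $k\ge2$, then $y_{k-1,0}(t_k)\ge\lambda$. If $k=1$, then $\bp_{0,0}(t_1)\cdot\be_2\ge\sigma_0$, where $\sigma_0>0$ does not depend on $K$ or on the weights.
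\end{lem}
\begin{proof}
We use the units of stage $k$. For $t\ge\underline t$, all grains of the smaller stages have the value $\bp_0$. When we add their equations to that of the core, the tensions between them cancel. So we may treat the core as one grain of mass $m_0=(1-2\gamma^N)/N$, with neighbours $1$, $+$ and $-$.

We regard all quantities as functions of $\tau:=(t-\underline t)/\delta$, and a prime denotes $d/d\tau$. Put $\bz_j:=\Pi\bp_j$ and $\bJ=J_1\be_1+J_2\be_2:=\bz_0(0)$. We use the hypothesis together with Lemma \ref{lem:outer} for $k+1$, or with the initial condition if $k=K$. This gives
\begin{equation}\label{J}
0<J_1\le J_2,\qquad\lambda\le|\bJ|\le C\rho^N/\delta,\qquad|\bW_i(0)|\le C\delta|\bJ|\quad(i=1,\dots,n+1,+,-).
\end{equation}

Consider the symmetric $n\times n$ matrix
\[
(\mathcal A z)_j:=\frac{z_{j-1}+z_{j+1}-2\cos\vartheta\,z_j}{\sin\vartheta},\qquad z_0=z_{n+1}=0 .
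\]
Its eigenvalues are $2(\cos(l\vartheta/2)-\cos\vartheta)/\sin\vartheta$, $1\le l\le n$. The first one, $\mu$, is positive and has a unit eigenvector $\phi$ with positive entries. The others are non-positive. Define $\tau_*$ by
\[
e^{\mu\tau_*}|\bJ|=\delta .
\]
By \eqref{par} and \eqref{J}, $c\delta^{-12}\le e^{\mu\tau_*}\le\delta/\lambda$. Hence
\begin{equation}\label{taustar}
cL^2\le\tau_*\le CL^2,\qquad e^{\mu\tau_*/2}\ge\delta^{-5},\qquad\underline t+\delta\tau_*<t_k .
\end{equation}

\medskip\noindent\emph{Step 1: upper bounds.}
Put
\[
X:=\Big(\sum_{j=1}^n|\bz_j|^2\Big)^{1/2},\qquad Y:=\big(m_0|\bW_0|^2+m_+|\bW_+|^2+m_-|\bW_-|^2\big)^{1/2}.
\]
We claim that, on $[0,\tau_*]$,
\begin{equation}\label{upper}
X\le Ce^{\mu\tau}|\bJ|,\qquad Y\le C(1+\delta e^{\mu\tau})|\bJ|,\qquad|\bz_{n+1}|\le C\delta e^{\mu\tau}|\bJ| .
\end{equation}
Let $[0,\bar\tau]\subset[0,\tau_*]$ be the maximal interval on which
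\begin{equation}\label{boot}
|\bz_j|\le\delta^{1/2},\qquad|\bp_j-\bc(j\vartheta)|\le\delta^{1/3}\qquad(0\le j\le n+1).
\end{equation}
At $\tau=0$ the left-hand sides are $O(\delta^5)$, by \eqref{speed}.

For a shell, $\bp_j'=\bT_{j,j-1}+\bT_{j,j+1}+O(\delta)$. Near the points $\bc((j-1)\vartheta)$, $\bc(j\vartheta)$, $\bc((j+1)\vartheta)$, this sum of tensions is a smooth function of $\bp_{j-1},\bp_j,\bp_{j+1}$. It vanishes when all three lie on the great circle $\bc(\R)$. Together with \eqref{speed}, this gives $|\bp_j'|\le C\delta^{1/2}$ for $0\le j\le n+1$. Thus
\begin{equation}\label{drift}
|\bp_j-\bc(j\vartheta)|\le C\delta^{1/2}L^2\qquad\text{on }[0,\bar\tau].
\end{equation}
Applying $\Pi$ to \eqref{ODE} and using \eqref{T}, we obtain
\begin{equation}\label{lin}
\bz_j'=\frac{\bz_{j-1}+\bz_{j+1}-2\cos\vartheta\,\bz_j}{\sin\vartheta}+O\Big(\delta^{1/3}\max_{0\le l\le n+1}|\bz_l|\Big),\qquad1\le j\le n .
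\end{equation}
In particular,
\[
X'\le(\mu+C\delta^{1/3})X+C(Y+|\bz_{n+1}|).
\]

Next we compare the equations of $\bp_i$ and $S\bp_{i^*}$ for $i=0,+,-$. On the spheres of the satellites we use Lemma \ref{lem:T} (ii), which remains valid when these jumps close. On $\Gamma_{k,0}$ we use $|\Pi\bT_{0,1}|\le C(|\bz_0|+|\bz_1|)$. The result is
\[
Y'\le C\delta(Y+X+\varepsilon).
\]
Finally, Lemma \ref{lem:outer} and \eqref{J} give
\[
|\bz_{n+1}(\tau)|\le C\delta|\bJ|+C\delta\int_0^\tau(X+|\bz_{n+1}|).
\]

Let $A:=\sup_{[0,\bar\tau]}e^{-\mu\tau}X$. Since $\delta\tau_*\le1$, the last two inequalities yield
\[
Y\le C|\bJ|+C\delta e^{\mu\tau}A,\qquad|\bz_{n+1}|\le C\delta|\bJ|+C\delta e^{\mu\tau}A .
\]
The inequality for $X'$ then gives $A\le C|\bJ|+C\delta^{1/3}\tau_*A$, so $A\le C|\bJ|$. This proves \eqref{upper} on $[0,\bar\tau]$, and in particular $|\bz_j|\le C\delta$ there. In view of \eqref{drift}, both inequalities in \eqref{boot} are strict at $\bar\tau$. Therefore $\bar\tau=\tau_*$.

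\medskip\noindent\emph{Step 2: the gain due to the satellites.}
Let $a:=2\gamma^{N-1}/m_0$. We claim that, on $[0,\tau_*]$,
\begin{equation}\label{gain}
y_0(\tau)\ge J_2-J_1+\frac{a\tau}LJ_1-C\Big(\frac{(1+\tau)^2}{L^2}+\delta e^{\mu\tau}\Big)|\bJ| .
\end{equation}
Put $\bv:=\bp_+-\bp_0$ and $\tilde\bv:=S(\bp_--\bp_0)$, so that $\bv-\tilde\bv=\bW_+-\bW_0$. By \eqref{datum} and \eqref{speed}, both vectors have the form
\[
L\delta\Big(\be_2+O\Big(\frac{1+\tau}L\Big)\Big).
\]
Fix $c_0=c_0(N,n)>0$ so small that this error term has length at most $1/2$ for $\tau\le c_0L$. For $\tau\ge c_0L$, \eqref{gain} follows from \eqref{upper} by enlarging $C$.

Let $\tau\le c_0L$. Then $e^{\mu\tau}\le\delta^{-1/2}$, so $Y\le C|\bJ|$ and $\delta X\le CL^{-2}|\bJ|$. The Hessian of $\Lambda$ at $\mathbf w\ne0$ is $|\mathbf w|^{-1}(\mathrm{Id}-|\mathbf w|^{-2}\mathbf w\otimes\mathbf w)+O(|\mathbf w|)$. Hence
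\[
\nabla\Lambda(\bv)-\nabla\Lambda(\tilde\bv)=\frac1{L\delta}\Big(\mathrm{Id}-\be_2\otimes\be_2+O\Big(\frac{1+\tau}L\Big)\Big)(\bW_+-\bW_0).
\]
Moreover $\Pi\nabla\Lambda(\bp_--\bp_0)=-\Pi\nabla\Lambda(\tilde\bv)$. So \eqref{Lam} shows that
\[
\Pi(\ell_+\bT_{0,+}+\ell_-\bT_{0,-})=\gamma^{N-1}\Pi\big(\nabla\Lambda(\bv)-\nabla\Lambda(\tilde\bv)\big)+O(|\bz_0|+\varepsilon).
\]
The equation of the core becomes
\begin{equation}\label{core}
\bz_0'=\frac a{2L}\big((\bW_+-\bW_0)\cdot\be_1\big)\,\be_1+O\Big(\frac{1+\tau}{L^2}|\bJ|\Big).
\end{equation}
The leading term has no $\be_2$-component, which is the reason for the gain.

By \eqref{core} we have $|\bW_0'|\le C|\bJ|/L$, and Lemma \ref{lem:T} (iii) gives $|\bW_+'|\le C|\bJ|/L$. Using \eqref{J} and $\bW_0(0)=2\bJ$, we find
\[
(\bW_+-\bW_0)\cdot\be_1=-2J_1+O\Big(\frac{1+\tau}L|\bJ|\Big).
\]
Thus $y_0'=aJ_1/L+O((1+\tau)L^{-2}|\bJ|)$, and \eqref{gain} follows by integration.

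\medskip\noindent\emph{Step 3: amplification by the shells.}
Let $\by:=(y_1,\dots,y_n)$. By \eqref{lin} and \eqref{upper},
\begin{equation}\label{y}
\by'=\mathcal A\by+\frac{y_0}{\sin\vartheta}\,(1,0,\dots,0)+O(\delta^{1/3}e^{\mu\tau}|\bJ|),\qquad|\by(0)|\le C\delta|\bJ| .
\end{equation}
Let $\tau\in[\tau_*/2,\tau_*]$. From \eqref{gain}, \eqref{taustar} and $0<J_1\le J_2$, we get
\[
\int_0^\tau e^{-\mu\tau'}y_0(\tau')\,d\tau'\ \ge\ c(J_2-J_1)+\frac cLJ_1-\frac C{L^2}|\bJ|\ \ge\ \frac cL|\bJ| .
\]
Taking the scalar product of \eqref{y} with $\phi$, we conclude that
\[
e^{-\mu\tau}\phi\cdot\by\ge\frac cL|\bJ|-C\delta^{1/3}L^2|\bJ|\ge\frac cL|\bJ| .
\]
The matrix $\mathcal A$ is non-positive on $\phi^\perp$. So the component of $\by$ orthogonal to $\phi$ has length at most $C(1+\tau+\delta^{1/3}e^{\mu\tau})|\bJ|\le C\delta^{1/3}e^{\mu\tau}|\bJ|$. Consequently,
\begin{equation}\label{amp}
y_j(\tau)\ge\frac cLe^{\mu\tau}|\bJ|\qquad\text{for }1\le j\le n\text{ and }\tau_*/2\le\tau\le\tau_* .
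\end{equation}

\medskip\noindent\emph{Step 4: transfer to the next core.}
Let $\mathbf w$ be either $\be_2-\be_1$ or $\be_2$. In both cases $\bp_j\cdot\mathbf w\ge y_j$, since $\bp_j\cdot\be_1>0$. On $[\tau_*/2,\tau_*]$, \eqref{upper} and \eqref{taustar} give $|\bz_0|+|\bz_{n+1}|\le C\delta e^{\mu\tau}|\bJ|$. So \eqref{T} and \eqref{amp} imply
\begin{equation}\label{flux}
\bT_{0,1}\cdot\mathbf w\ge\frac cLe^{\mu\tau}|\bJ|,\qquad\bT_{n+1,n}\cdot\mathbf w\ge\frac cLe^{\mu\tau}|\bJ|\qquad\text{on }[\tau_*/2,\tau_*].
\end{equation}
On $[0,\tau_*/2]$, all the $|\bz_j|$ and $|\Pi\bT_{n+1,n}|$ are at most $Ce^{\mu\tau_*/2}|\bJ|\le C\delta^6$.

By \eqref{sat} and \eqref{taustar}, the satellites have merged with the core before $\tau_*/2$. From then on, $\bp_0'=N\delta\ell_0\bT_{0,1}$. Integrating \eqref{flux}, and using \eqref{amp} for the shells, we obtain at the time $t_*:=\underline t+\delta\tau_*$
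\begin{equation}\label{out}
y_i\ge\frac{c\delta^2}L\ \text{ for every grain $i$ inside }\Gamma_{k,n},\qquad\int_{\underline t}^{t_*}\ell_n\bT_{n+1,n}\cdot\mathbf w\,dt\ge\frac{c\delta^2}L .
\end{equation}

Suppose $k\ge2$ and take $\mathbf w=\be_2-\be_1$. We have $m_{n+1}\le C\rho^{-N}$, and $|y_{n+1}|\le C\delta\lambda$ at the time $\underline t$. With Lemma \ref{lem:outer}, this shows that at the time $t_*$
\[
y_{n+1}\ge\frac{c\delta^2\rho^N}L-C\delta\lambda=\Big(\frac c{\delta L}-C\delta\Big)\lambda\ge2\lambda .
\]
Apply Lemma \ref{lem:min} on $[t_*,t_k]$ to the grains inside $\Gamma_{k,n}$ together with the grain $n+1$. The minimum of the $y_i$ starts from at least $2\lambda$, and by Lemma \ref{lem:outer} it decreases by at most $C\delta\lambda$. Hence $y_{k-1,0}(t_k)\ge\lambda$.

Suppose $k=1$ and take $\mathbf w=\be_2$. The exterior grain has only one neighbour, and $\bp_{n+1}\cdot\be_2=0$ at $t=0$. For $t\le\underline t$, Lemma \ref{lem:outer} gives $|\Pi\bT_{n+1,n}|\le C\delta\lambda$. Therefore \eqref{out} yields $m_{n+1}\bp_{n+1}\cdot\be_2\ge c\delta^2/L$ at the time $t_*$. Lemma \ref{lem:min}, applied to all grains with $\beta=0$, gives the claim with $\sigma_0=c\delta^2/(Lm_{n+1})$.
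\end{proof}

\begin{proof}[Proof of {\rm(III)}]
If $s=2\lambda$, then $y_{K,0}(0)=2\lambda-h\ge\lambda$, and we apply Lemma \ref{lem:key} for $k=K,K-1,\dots,1$. The case $s=-2\lambda$ reduces to this one by reversing the sign of the second coordinate and exchanging the satellites. This operation preserves \eqref{weights}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We now fix $\delta$, and $R_0>0$ with $B_{4R_0}\subset\Omega$. From here on, constants may depend on $\delta$, $\Omega$, $g$, $\alpha$ and $\eta_0$, but not on $r_1$, $K$ or $k$. We take $r_1$ so small that $t_1\le1$ and all spheres lie in $B_{R_0/2}$.

The \emph{collar} of a sphere of stage $k$ is the set of points at distance less than $\delta^2r_k$ from it. The collars are pairwise disjoint. For $x$ in such a collar, let $\bar x$ be the nearest point of the sphere and put $\varrho(x):=|x-\bar x|/r_k$. Outside the collars, put $\varrho:=\delta^2$.

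\subsection{A priori estimates for the orientation order}

\begin{lem}\label{lem:heat}
Let $\Gamma$ be the union of the spheres of the stages $1,\dots,K$, and let $|f_0|,|f_1|\le A$. Let $\eta$ be the weak solution of
\[
\partial_t\eta-\Delta\eta=f_0+f_1\,\cH\llcorner\Gamma\quad\text{in }(0,t_1)\times\Omega,\qquad\eta(0)=\eta_0,
\]
with the homogeneous Neumann condition. Then $\eta$ is bounded by $1+CA$ in a fixed H\"older space on $[0,t_1]\times\overline\Omega$, and
\begin{equation}\label{heat}
|\eta-\eta_0|\le CA\sqrt{t_1},\qquad|\eta(t,x)-\eta(t,\bar x)|\le CAr_1\varrho(x)\ \text{ in all collars.}
\end{equation}
\end{lem}
\begin{proof}
By linearity we may assume $A=1$. Let $\Phi$ be the heat kernel of $\R^N$, and put
\[
v(t,x):=\int_0^t\!\!\int_\Gamma\Phi(t-t',x-x')f_1(t',x')\,d\cH(x')\,dt'.
\]
Since the radii $r_k$ decay geometrically, the part of $\Gamma$ in any ball of radius $R$ has area at most $CR^{N-1}$. Hence the integrals over $\Gamma$ of $\Phi$, $|\nabla\Phi|$ and $|\partial_t\Phi|$ at time $t$ are at most $Ct^{-1/2}$, $Ct^{-1}$ and $Ct^{-3/2}$. It follows that $|v|\le C\sqrt t$ and that $v$ is uniformly H\"older continuous. Also, $|\nabla v|\le C$ outside $B_{R_0}$.

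Let $\chi\in C_c^\infty(B_{3R_0})$ equal $1$ on $B_{2R_0}$. Then $\eta-\eta_0-\chi v$ solves the Neumann problem with zero datum and a bounded right-hand side. It is $O(t)$ by comparison, and uniformly Lipschitz in $x\in B_{R_0}$ by interior estimates. It is uniformly H\"older continuous up to $\partial\Omega$ by the De Giorgi--Nash theorem, after flattening the boundary and reflecting.

It remains to bound the radial derivative of $v$ in a collar. Let the sphere $\Gamma'$ of stage $k$ have centre $x_0$ and radius $R'$. For $x$ in its collar, put $R=|x-x_0|$ and $\nu=(x-x_0)/R$. Integrating $|\nabla\Phi\cdot\nu|$ in time gives
\[
|\nabla v(t,x)\cdot\nu|\le C\int_\Gamma\frac{|(x-x')\cdot\nu|}{|x-x'|^N}\,d\cH(x').
\]
For $x'\in\Gamma'$ we have $2R\,(x-x')\cdot\nu=R^2-R'^2+|x-x'|^2$, so $\Gamma'$ contributes at most $C$. Any other sphere of a stage $l\le k$ is at distance at least $\delta^2r_l$ from $x$, and also contributes at most $C$. A sphere of a stage $l>k$ contributes at most $C\rho^{l-k}$. Thus $|\nabla v\cdot\nu|\le Ck$. Since $kr_k\le r_1$, this proves \eqref{heat}.
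\end{proof}

Let $\varepsilon_1$ be the constant of Lemma \ref{lem:cal} in the Appendix. Choose $\varepsilon_2\in(0,1]$ such that $|\zeta-\eta_0|\le\varepsilon_2$ implies $|\alpha(\zeta)-a_0|\le a_0\min\{\varepsilon,\varepsilon_1\}$. Put $A:=\max_{[-1,2]}(|g|+\pi|\alpha'|)$. We fix $r_1$ so small that Lemma \ref{lem:cal} applies and that \eqref{heat} implies
\begin{equation}\label{small}
|\eta-\eta_0|\le\varepsilon_2,\qquad|\alpha(\eta(t,x))-\alpha(\eta(t,\bar x))|\le\varepsilon_1a_0\varrho(x).
\end{equation}
This determines $\bu_0$, $\sigma_0$ and $T_*:=t_1$. Any smaller $r_1$ would also do, which gives the last assertion of the Main Theorem.

\subsection{The coupled problem with finitely many grains}

Fix $|\sigma|<\sigma_0$ and $K\ge1$. Consider the closed convex set
\[
\mathcal X:=\big\{\eta\in C([0,t_1]\times\overline\Omega):\ |\eta-\eta_0|\le\varepsilon_2\big\}\times[-2\lambda,2\lambda].
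\]
Given $(\eta,s)\in\mathcal X$, the weights
\begin{equation}\label{ell}
\ell_{ij}(t):=\int_{\Gamma_{ij}}\alpha(\eta(t))\,d\cH
\end{equation}
satisfy \eqref{weights}. Let $(\bp_i)$ solve (P)$_{K,s}$ with these weights. Let $\hat\eta$ be given by Lemma \ref{lem:heat} with $f_0=-g(\eta)$, and with $f_1=-\alpha'(\eta)d_{ij}$ on $\Gamma_{ij}$. Let $\hat s$ be the point of $[-2\lambda,2\lambda]$ nearest to
\[
s+\sigma-\bp_{0,0}(t_1)\cdot\be_2 .
\]
By Theorem \ref{thm:app} (I) and Lemma \ref{lem:heat}, the map $(\eta,s)\mapsto(\hat\eta,\hat s)$ is continuous and compact from $\mathcal X$ to itself. Schauder's theorem gives a fixed point $(\eta^K,s^K)$, with associated curves $\bp^K_i$. Theorem \ref{thm:app} (III) excludes $s^K=\pm2\lambda$. Therefore
\begin{equation}\label{final}
\bp^K_{0,0}(t_1)\cdot\be_2=\sigma .
\end{equation}

Let $\bu^K$ equal $\bp_i^K$ on $F_i$, and let $U^K:=[\eta^K,\bu^K]$. In the rest of this subsection we omit $K$. The function $\eta$ satisfies \eqref{S1} in the weak sense in time. Testing with $\min\{\eta,0\}$ and $\max\{\eta-1,0\}$, and using (A2) and (A3), we get $0\le\eta\le1$.

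The $d_{ij}$ are finitely many Lipschitz functions. So (Fact) applies in $L^2(\Omega)$ with $f=\eta-g(\eta)$ and
\[
\varphi^t(z):=\frac12\|z\|_{H^1(\Omega)}^2+\sum_{\{i,j\}}d_{ij}(t)\int_{\Gamma_{ij}}\alpha(z)\,d\cH ,
\]
where the sum runs over the spheres. By monotonicity, the solution that it provides is $\eta$. Taking difference quotients of both signs in the subdifferential inequality, we find for a.e.\ $t$
\[
\frac d{dt}\cF(U)=-\|\partial_t\eta\|_{L^2}^2+\sum_{\{i,j\}}\ell_{ij}\dot d_{ij}.
\]
By Lemma \ref{lem:T} (iv) and \eqref{ODE}, the last sum equals $-\sum_im_i|\dot\bp_i|^2$. Hence
\begin{equation}\label{energy}
\cF(U(t))+\int_{t'}^t\|\partial_tU\|_{L^2}^2=\cF(U(t'))\qquad\text{for }0\le t'\le t\le t_1 .
\end{equation}

\subsection{The limit as $K\to\infty$}

The initial values $\bu^K(0)$ differ from $\bu_0$ only in $B_{r_K}$. They converge to $\bu_0$ in the norm of $BV$, and $\cF(U^K(0))\to\cF(U_0)$. By \eqref{speed}, for each fixed $i$ the curves $\bp_i^K$ are uniformly Lipschitz. We use Lemma \ref{lem:heat}, \eqref{energy} and a diagonal argument to select a subsequence such that:
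\begin{itemize}
\item $\eta^K\to\eta$ uniformly, weakly in $W^{1,2}(0,t_1;L^2)$ and weakly-$*$ in $L^\infty(0,t_1;H^1)$;
\item $\bp_i^K\to\bp_i$ uniformly and $\bT_{ij}^K\to\bT_{ij}$ weakly-$*$, for all $i\sim j$.
\end{itemize}
As in the proof of Theorem \ref{thm:app} (I), the limits $\bT_{ij}$ are tensions. So \eqref{ODE} holds for every grain of the infinite configuration, with the weights \eqref{ell}.

Let $\bu:=\bp_i$ on $F_i$, and let $U:=[\eta,\bu]$. Then $U(0)=U_0$. The properties \eqref{small}, \eqref{final} and Theorem \ref{thm:app} (II) pass to the limit. So does \eqref{S1}, because the total area of the spheres is finite. In particular, for $t\ge t_k$ the map $\bu(t)$ does not jump on the spheres of the stages $k,k+1,\dots$, and $\bu(t_1)$ is constant.

\paragraph{The energy identity.}
Lower semicontinuity in \eqref{energy} gives $U\in W^{1,2}(0,t_1;L^2)$ and
\[
\cF(U(t))+\int_0^t\|\partial_tU\|_{L^2}^2\le\cF(U_0).
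\]
On $[t_k,t_1]$, adding the equations of the merged grains shows that $U$ solves a problem with finitely many grains. Hence \eqref{energy} holds for $U$ whenever $t'>0$. As $t'\to0$, we have $\liminf\cF(U(t'))\ge\cF(U_0)$, by dominated convergence in the sum over the spheres and because $\nabla\eta_0=0$. This gives the reverse inequality, so the energy identity holds on $[0,t_1]$.

\paragraph{The equation for the orientation.}
By \eqref{small}, Lemma \ref{lem:cal} applies to $a=\alpha(\eta(t))$ for every $t\in[0,t_1]$. With the resulting fields $\xi_{ij}$, we define
\[
\alpha(\eta)\cB:=\sum_{j\sim i}\bT_{ij}\otimes\xi_{ij}\qquad\text{on }F_i .
\]
Then $\cB$ is measurable, $|\cB|\le1$ and $\cB_l\cdot\bu=0$. By \eqref{cal} and \eqref{ODE},
\begin{equation}\label{grain}
\int_{F_i}\big(\partial_t\bu\cdot\psi+\alpha(\eta)\cB:\nabla\psi\big)dx=\sum_{j\sim i}\int_{\Gamma_{ij}}\alpha(\eta)\,\bT_{ij}\cdot\psi\,d\cH .
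\end{equation}
The sum of these identities over $i$ converges absolutely. By Lemma \ref{lem:T} (i),
\[
\bT_{ij}+\bT_{ji}=|\bp_i-\bp_j|\,\frac{\bp_i+\bp_j}{|\bp_i+\bp_j|},
\]
so this sum is \eqref{S2}. Next, apply \eqref{grain} with $\psi$ defined by $\psi\cdot\bv=\langle\bv\wedge\bp_i,\omega\rangle$ for all $\bv$. On summing over $i$, the boundary terms cancel by Lemma \ref{lem:T} (i), and we obtain \eqref{S3}.

Finally, for $t>t_1$ we keep $\bu$ constant, put $\cB=0$, and continue $\eta$ as the solution of $\partial_t\eta-\Delta\eta+g(\eta)=0$ with the Neumann condition. This preserves $0\le\eta\le1$ and the energy identity. The resulting pair $U^\sigma$ is a solution to (P) with the properties (I)--(IV), and the Main Theorem is proved. \qed

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The fields constructed here realize any choice of tensions on the boundary of a grain by a velocity that is constant in the grain. We use the collars and the function $\varrho$ of Section \ref{sec:proof}.

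\begin{lem}\label{lem:cal}
There is $b=b(N)>0$, with $\gamma=b^2\le1/(8N)$, such that for every small $\delta$ there is $\varepsilon_1>0$ for which the following holds for all small $r_1$. Let $a\in C(\overline\Omega)$ satisfy
\[
|a-a_0|\le\varepsilon_1a_0\ \text{ in }\Omega,\qquad|a(x)-a(\bar x)|\le\varepsilon_1a_0\varrho(x)\ \text{ in the collars.}
\]
Then there are fields $\xi_{ij}\in L^\infty(F_i;\R^N)$, $j\sim i$, depending linearly and continuously on $a$, such that $\sum_{j\sim i}|\xi_{ij}|\le a$ in $F_i$ and
\begin{equation}\label{cal}
\int_{F_i}\xi_{ij}\cdot\nabla\varphi\,dx+\frac1{m_i}\int_{\Gamma_{ij}}a\,d\cH\int_{F_i}\varphi\,dx=\int_{\Gamma_{ij}}a\varphi\,d\cH\qquad\text{for all }\varphi\in C^1(\overline\Omega).
\end{equation}
\end{lem}
\begin{proof}
We may assume $a_0=1$.

\medskip\noindent\emph{Step 1: the weight $a\equiv1$.}
We construct fields $\xi^0_{ij}$ with divergence $\cH(\Gamma_{ij})/m_i$, whose outer normal component is $1$ on $\Gamma_{ij}$ and $0$ on the rest of $\partial F_i$. They will satisfy
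\begin{equation}\label{slack}
\sum_{j\sim i}|\xi^0_{ij}|\le1-c\varrho\ \text{ in }F_i,\qquad|\xi^0_{ij}-\nu|+\sum_{l\ne j}|\xi^0_{il}|\le C\varrho\ \text{ in the collar of }\Gamma_{ij}.
\end{equation}
Here $\nu$ is the unit radial field of $\Gamma_{ij}$ pointing out of $F_i$, and $c,C$ may depend on $\delta$ but not on $k$ or $r_1$. We use two observations.

(a) On an annulus $R_1<R<R_2$, a radial field with component $\theta(R)$ has constant divergence exactly when $R^{N-1}\theta$ is affine in $R^N$. Suppose that a family of such fields satisfies $\sum|\theta(R_l)|\le\Theta_l\le1$ for $l=1,2$. Then
\[
\sum|\theta(R)|\le R^{1-N}\big((1-w)R_1^{N-1}\Theta_1+wR_2^{N-1}\Theta_2\big),\qquad w:=\frac{R^N-R_1^N}{R_2^N-R_1^N}.
\]
The function $R^{N-1}$ is strictly concave in $R^N$. So the right-hand side is less than $1$, except at an endpoint with $\Theta_l=1$, and there its derivative does not vanish.

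(b) Let $D$ be a bounded Lipschitz domain, and let $f_0,f_1$ be bounded with $\int_Df_0=\int_{\partial D}f_1$. Then there is a field with divergence $f_0$, normal trace $f_1$, and norm at most $C_D(\|f_0\|_\infty+\|f_1\|_\infty)$ in $L^\infty$. Indeed, by the trace and Poincar\'e inequalities in $W^{1,1}(D)$, the functional $\nabla\varphi\mapsto\int_{\partial D}f_1\varphi-\int_Df_0\varphi$ is bounded in the $L^1$ norm, and we extend it by the Hahn--Banach theorem.

For a shell, (a) gives \eqref{slack}. For a satellite with centre $x_0$, we take $(x-x_0)/(\gamma r_k)$.

For a core, rescale to $r_k=1$. Cut it along $\partial B_b$ and along the spheres of radius $b/5$ about $0$ and $\pm\frac b2e$. This produces four annuli and a domain $bD$, where $D$ depends only on $N$ up to rotation. On each annulus, take the radial field with the prescribed divergence and the prescribed value on $\partial F_i$. The divergence is at most $2N$, and the holes have radius at most $\gamma$. A flux balance therefore shows that the normal components on the cuts are at most $C_N(b+(\gamma/b)^{N-1})\le2C_Nb$. By (b), the fields extend to $bD$ with norm at most $C_N'b$. We fix $b$ so small that $\gamma\le\min\{b/10,1/(8N)\}$ and that the norms of the four fields add up to at most $1/2$ on $bD$ and on the cuts. Then (a) gives \eqref{slack}.

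For the exterior grain, cut along $\partial B_{R_0}$. In the inner annulus, the flux of the radial field decreases in modulus outwards. So the field has length at most $((1+n\delta)r_1/|x|)^{N-1}$. By (b), it extends to $\Omega\setminus B_{R_0}$ with norm $O(r_1^{N-1})$. This gives \eqref{slack} for small $r_1$.

\medskip\noindent\emph{Step 2: a general weight.}
Let $\bar a$ be the mean of $a$ on $\Gamma_{ij}$. Translate and rescale so that $\Gamma_{ij}=\Sp^{N-1}$, and write $x=R\bar x$. Solve $\Delta_\Sp\phi=a-\bar a$ on the sphere. Then $\|\nabla_\Sp\phi\|_\infty\le C\varepsilon_1$. Let $\chi(R)$ be a smooth cut-off, supported in the collar and equal to $1$ near $R=1$. The field
\[
\zeta:=\pm\Big(\chi(R)R^{1-N}(a(\bar x)-\bar a)\,\bar x-\chi'(R)R^{2-N}\nabla_\Sp\phi(\bar x)\Big),\qquad\text{where }\nu=\pm\bar x,
\]
is divergence free. In the collar it satisfies $|\zeta-(a(\bar x)-\bar a)\nu|\le C\varepsilon_1\varrho$. Hence $\xi_{ij}:=\bar a\,\xi^0_{ij}+\zeta$ satisfies \eqref{cal}.

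In the collar of $\Gamma_{ij}$ we have
\[
\xi_{ij}-a\xi^0_{ij}=(\bar a-a(\bar x))(\xi^0_{ij}-\nu)+(a(\bar x)-a(x))\,\xi^0_{ij}+\big(\zeta-(a(\bar x)-\bar a)\nu\big),
\]
and elsewhere $\xi_{ij}-a\xi^0_{ij}=(\bar a-a)\xi^0_{ij}$. By \eqref{slack}, it follows that $|\xi_{ij}-a\xi^0_{ij}|\le C\varepsilon_1\varrho$ throughout $F_i$. Each grain has at most four neighbours, so
\[
\sum_{j\sim i}|\xi_{ij}|\le a(1-c\varrho)+C\varepsilon_1\varrho\le a
\]
if $\varepsilon_1$ is small enough.
\end{proof}

\end{document}
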